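\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,centernot,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\title{Spheres and separated sets in Euclidean Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call $K\subset\E^n$ unavoidable if every red/blue-coloring of $\E^n$ has two red points at distance one or a blue copy of $K$. Conlon and Fox bounded the size of unavoidable $1$-separated sets. We extend their theorem to every separation $\delta\le 1$, showing that an unavoidable $\delta$-separated set of diameter at most $R$ has $O_n(\delta^{1-n}\log(R/\delta)/\log(2/\delta))$ points. For $R$ polynomial in $1/\delta$, this is best possible, since the unit sphere is unavoidable. If also $\delta\le 1/n$, our bound is within a factor $O(n^3)$ of the size of an optimal spherical code. We also show that, in each fixed dimension $n\ge2$, the sphere is extremal up to a constant factor only when $R$ is polynomial in $1/\delta$.
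\end{abstract}

\section{Introduction}

Let $n\ge2$ and let $\E^n$ be Euclidean space of dimension $n$. We call $K\subset\E^n$ \emph{unavoidable}, and write $\E^n\longrightarrow(\ell_2,K)$, if each red/blue-coloring of $\E^n$ has either two red points at distance one or a blue isometric copy of $K$. The study of these sets goes back to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus~\cite{EGMRSS}. In the plane, all four-point sets are unavoidable~\cite{Juh}, but not all eight-point sets are~\cite{CT}. In general, an argument of Szlam~\cite{Sz} applies to every set with fewer points than the chromatic number of $\E^n$, which grows exponentially~\cite{FW}.

No bound on the size of an unavoidable set can depend on $n$ alone, because the unit sphere is unavoidable: a unit sphere with a red center must be blue. It is therefore natural to look at \emph{$\delta$-separated} sets, those whose points are at distance at least $\delta$ from one another.

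\begin{question}\label{q}
What is the largest size $F(n,\delta,R)$ of an unavoidable $\delta$-separated subset of $\E^n$ with diameter at most $R$?
\end{question}

Conlon and Fox~\cite{CF} treated the case $\delta=1$, proving that $F(n,1,R-1)\le10^{4n}\log_2R$ for $R>2$. Recently, Currier, Mody, Xie and Zhang~\cite{CMXZ} lowered this to $(6.79+o(1))^n\log R$. For smaller $\delta$, one can pass to a $1$-separated subset and deduce that $F(n,\delta,R)=O_n(\delta^{-n}\log R)$. These theorems cannot give a better power of $\delta$, since a ball of diameter less than one already holds $\Omega_n(\delta^{-n})$ points that are $\delta$-separated.

On the other side, let $A(n,\delta)$ be the size of the largest $\delta$-separated subset of the unit sphere, that is, of an optimal spherical code. For $R\ge2$, we have $F(n,\delta,R)\ge A(n,\delta)=\Theta_n(\delta^{1-n})$. Our main result says that this simple lower bound is close to the truth. All logarithms are natural unless a base is shown.

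\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. If $0<\delta\le1$, $R\ge2$ and $K\subset\E^n$ is a $\delta$-separated set with diameter at most $R$ and
\[
|K|>Cn^3(1+3\delta)^nA(n,\delta)\,\frac{\log(R/\delta)}{\log(2/\delta)},
\]
then $\E^n\centernot\longrightarrow(\ell_2,K)$.
\end{theorem}

When $R\le(2/\delta)^{O(1)}$, the last factor is bounded. In this range, Theorem~\ref{thm:main} answers Question~\ref{q} up to a constant factor in every fixed dimension:
\[
F(n,\delta,R)=\Theta_n(\delta^{1-n}).
\]
If also $\delta\le1/n$, then $A(n,\delta)\le F(n,\delta,R)\le O(n^3)A(n,\delta)$. Thus $F$ is determined up to a polynomial factor in the dimension, even though the exponential growth rate of $A(n,\delta)$ is unknown.

We deduce Theorem~\ref{thm:main} from a statement with no separation hypothesis at all. Write $K_r$ for the set of points at distance less than $r$ from $K$, and $V_r$ for the volume of the shell $\{x:1-2r\le|x|\le1+2r\}$.

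\begin{theorem}\label{thm:vol}
There is an absolute constant $C_0$ with the following property. If $0<r\le1/2$, $R\ge2$ and $K\subset\E^n$ is any set with diameter at most $R$ and
\[
\vol(K_r)>C_0n^2\log n\cdot V_r\cdot\frac{\log(R/r)}{\log(1/r)},
\]
then $\E^n\centernot\longrightarrow(\ell_2,K)$.
\end{theorem}

For $1$-separated $K$, the choice $r=1/2$ gives $F(n,1,R)=O(4^nn^2\log n\log R)$, so the bounds of~\cite{CF,CMXZ} follow as a special case. At the other extreme, letting $r\to0$ shows that a bounded unavoidable set has upper Minkowski dimension at most $n-1$. Moreover, its upper Minkowski content in that dimension is $O(n^2\log n)$ times that of the unit sphere.

Our last result shows that the polynomial restriction on $R$ above is exactly the right one. Its proof uses a rigidity theorem from~\cite{OAI}, while the proofs of the first two theorems are self-contained.

\begin{theorem}\label{thm:lower}
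There is an absolute constant $C$ such that, for every $0<\delta\le1$ and every natural number $m$, there is an unavoidable $\delta$-separated set in $\E^n$ with $mA(n,\delta)$ points and diameter at most $(3/\delta)^{Cnm^2}$.
\end{theorem}

Writing $L=\log(R/\delta)/\log(2/\delta)$, we conclude that, for all $0<\delta\le1$ and $R\ge2$,
\begin{equation}\label{eq:both}
c_n\,\delta^{1-n}\sqrt L\ \le\ F(n,\delta,R)\ \le\ C_n\,\delta^{1-n}L,
\end{equation}
where $c_n,C_n>0$ depend only on $n$. In particular, $F(n,\delta,R)=O_n(\delta^{1-n})$ if and only if $L$ is bounded. We do not determine the exact dependence on $L$ when $L$ is large.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:vol}}

As in~\cite{CF}, the coloring will be random and periodic, and we will take a union bound over the copies of $K$. Our red set is a union of balls of radius $r$. Two such balls conflict only when their centers are at distance within $2r$ of one, and this is how the shell enters. The main work is to gain the factor $\log(1/r)$, which cancels the logarithm coming from the union bound.

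We begin with the deduction of Theorem~\ref{thm:main}. Let $\omega_n$ be the volume of the unit ball, and note that
\begin{equation}\label{eq:shell}
4nr\,\omega_n\le V_r\le\min(1,4nr)(1+2r)^n\omega_n.
\end{equation}
The first lemma is classical (see~\cite{Kn}).

\begin{lemma}\label{lem:shrink}
If $K$ is finite and $0<\lambda\le1$, then $\vol(K_{\lambda r})\ge\lambda^n\vol(K_r)$.
\end{lemma}

\begin{proof}
For each $x\in K$, shrink the part of $K_r$ in the Voronoi cell of $x$ towards $x$ by the factor $\lambda$. The image lies in $K_{\lambda r}$ and, by convexity, in the same cell.
\end{proof}

The second is in the spirit of the comparisons between packings and codes in~\cite{CZ,KL}.

\begin{lemma}\label{lem:code}
If $0<\delta\le1$ and $K$ is finite and $\delta$-separated, then
\[
\vol(K_\delta)\ge\frac{\min(1,\delta\sqrt n)}{2e^2}\cdot\frac{\omega_n|K|}{A(n,\delta)}.
\]
\end{lemma}

\begin{proof}
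Let $K'=(1+1/n)K$ and $\delta'=(1+1/n)\delta$, so that $W=\vol(K'_{\delta'})\le e\vol(K_\delta)$. Translate $K'$ by each point of a Poisson process of intensity $1/W$. Then delete every point at distance less than $\delta'$ from a translate other than its own. Each point survives with probability $1/e$, so the survivors form a $\delta'$-separated set of intensity $|K|/(eW)$.

Put $w=\delta/\sqrt n$. The shell $\{1-w\le|x|\le1\}$ has volume at least $\frac12\min(1,nw)\omega_n$. In some outcome, it therefore contains at least $\min(1,nw)\omega_n|K|/(2eW)$ survivors. For two of these,
\[
\Bigl|\frac x{|x|}-\frac y{|y|}\Bigr|^2=\frac{|x-y|^2-(|x|-|y|)^2}{|x||y|}\ge\delta'^2-w^2\ge\delta^2.
\]
Hence there are at most $A(n,\delta)$ of them.
\end{proof}

Now let $K$ be as in Theorem~\ref{thm:main} and take $r=\min(\delta,1/2)$. We claim that
\[
\frac{\vol(K_r)}{V_r}\ge\frac{|K|}{8e^2\sqrt n\,(1+3\delta)^nA(n,\delta)}.
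\]
For $\delta\le1/2$, this follows from Lemma~\ref{lem:code} and~\eqref{eq:shell}. For $\delta>1/2$, we also use that $\vol(K_{1/2})\ge(2\delta)^{-n}\vol(K_\delta)$, that $V_{1/2}=2^n\omega_n$ and that $4\delta\le1+3\delta$. Since $\log(R/r)/\log(1/r)\le4\log(R/\delta)/\log(2/\delta)$ and $\log n\le\sqrt n$, Theorem~\ref{thm:vol} implies Theorem~\ref{thm:main}.

To prove Theorem~\ref{thm:vol}, we need random independent sets that are very unlikely to miss a given set of vertices. We write $N(v)$ for the neighborhood of a vertex $v$. When $r$ is not too small, the hard-core model will do.

\begin{lemma}\label{lem:hardcore}
A finite graph with maximum degree at most $D$, where $D\ge1$, has a random independent set $I$ such that $\Prob(I\cap S=\emptyset)\le e^{-|S|/(4D)}$ for every vertex set $S$.
\end{lemma}

\begin{proof}
Choose $I$ with probability proportional to $D^{-|I|}$. For an induced subgraph $H$, let $Z(H)$ be the sum of $D^{-|I|}$ over its independent sets. If $v$ is a vertex of $H$ and $H'$ is obtained by deleting $v$ and its neighbors, then $Z(H)\le(1+1/D)^{D+1}Z(H')\le4Z(H')$. Hence, conditioned on $I$ lying in $H$, the probability that $v\in I$ is $Z(H')/(DZ(H))\ge1/(4D)$. Apply this to the vertices of $S$ in turn.
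\end{proof}

For small $r$, we gain a logarithm from the sparseness of neighborhoods, as in the theorem of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}. We use a variant of a weighted process of Martinsson~\cite{Mar}, a capped version of which appears in~\cite{BFSSZ}. What we need is an exponential bound on the chance of missing a whole set, with no restriction on the number of vertices in the graph. Write $c(u,v)=|N(u)\cap N(v)|$.

\begin{lemma}\label{lem:weights}
Let $\beta\ge1$, $\eps=e^{-40\beta}$ and $D\ge1/\eps$, and let $G$ be a finite graph with maximum degree at most $D$. Call a vertex set $S$ \emph{spread} if $\sum_{v\in S}c(u,v)\le\eps D^2$ for every vertex $u$. If every neighborhood is spread, then $G$ has a random independent set $I$ such that, for every spread set $S$,
\[
\Prob(I\cap S=\emptyset)\le3e^{-\beta|S|/(8D)}.
\]
\end{lemma}

\begin{proof}
Let $p=\beta/D$ and $q=pe^{4\beta}$, so that $q\le1/2$ and $qD\le e^{5\beta}$. Every vertex $v$ carries a weight $w(v)$, initially $p$. Its \emph{load} is $\sum_{y\in N(v)}w(y)$, which is initially at most $\beta$. A vertex is \emph{live} until its load first exceeds $2\beta$, and is \emph{dead} from then on.

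Order the vertices and process them one at a time. If $u$ is dead when its turn comes, set $\xi_u=0$ and do nothing. Otherwise, put $u$ in $I$ with probability $w(u)$, and set
\[
\xi_u=\begin{cases}-1&\text{if }u\in I,\\ w(u)/(1-w(u))&\text{if }u\notin I.\end{cases}
\]
Then multiply the weight of each later live neighbor of $u$ by $1+\xi_u$. If $u\in I$, each later neighbor is now dead or has weight zero, so $I$ is independent.

No weight ever exceeds $q$. Indeed, suppose that this holds before step $u$ and that $w(v)$ is updated at that step. The weights of the vertices $y\le u$ are already final, and $v$ is live, so $\sum_{y\in N(v),\,y\le u}w(y)\le2\beta$. Since $1/(1-w)\le e^{2w}$ for $0\le w\le1/2$, the new weight is at most $pe^{4\beta}$. Writing $\Ex_u$ for expectation conditioned on the steps before $u$, we therefore have
\[
|\xi_u|\le1,\qquad\Ex_u\xi_u=0,\qquad\Ex_u\xi_u^2\le2q.
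\]

Fix a spread set $S$ and put $\mu=p|S|$, so that $q|S|=e^{4\beta}\mu$. We first show that the total weight $M$ of $S$, which starts at $\mu$, is unlikely to fall far. At step $u$ it changes by $a_u\xi_u$, where $a_u$ is determined by the past. We may take $a_u=0$ if $u$ is dead, so $0\le a_u\le\min(2\beta,q|N(u)\cap S|)$. The inequality $e^x\le1+x+x^2e^{|x|}$ gives
\[
\Ex_ue^{-a_u\xi_u}\le\exp\bigl(2q^3e^{2\beta}|N(u)\cap S|^2\bigr).
\]
Moreover, $\sum_u|N(u)\cap S|^2=\sum_{v,v'\in S}c(v,v')\le\eps D^2|S|$. Hence the final value of $M$ satisfies $\Ex e^{\mu-M}\le\exp(2e^{-24\beta}\mu)\le e^{\mu/8}$, and
\begin{equation}\label{eq:mass}
\Prob(M\le3\mu/4)\le e^{-\mu/8}.
\end{equation}

We next show that few vertices of $S$ die. For $v\in S$, let $Z(v)$ be the load of $v$ minus its initial load, frozen at the moment when $v$ dies, and let $Q=\sum_{v\in S}Z(v)^2$. Each dead vertex of $S$ contributes at least one to $Q$. At step $u$, the value $Z(v)$ changes by $a_{uv}\xi_u$, where $a_{uv}$ is determined by the past and vanishes unless both $u$ and $v$ are live. In that case,
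\[
0\le a_{uv}\le\min(2\beta,qc(u,v))\qquad\text{and}\qquad|Z(v)|\le2\beta.
\]
Put $b_u=\sum_{v\in S}c(u,v)\le\eps D^2$. The change $\Delta_u=\sum_{v\in S}(2Z(v)a_{uv}\xi_u+a_{uv}^2\xi_u^2)$ in $Q$ satisfies
\[
|\Delta_u|\le6\beta qb_u|\xi_u|\qquad\text{and}\qquad\Ex_u\Delta_u\le2q^3\sum_{v\in S}c(u,v)^2.
\]
In particular, $|q\Delta_u|\le6\beta e^{-30\beta}\le1$. Since $e^x\le1+x+x^2$ for $|x|\le1$,
\[
\Ex_ue^{q\Delta_u}\le\exp\Bigl(2q^4\sum_{v\in S}c(u,v)^2+72\beta^2q^5b_u^2\Bigr).
\]
As $N(v)$ is spread, $\sum_uc(u,v)^2=\sum_{y,y'\in N(v)}c(y,y')\le\eps D^3$. Also, $\sum_ub_u^2\le\eps D^2\sum_ub_u\le\eps D^4|S|$. The final value of $Q$ thus satisfies
\[
\Ex e^{qQ}\le\exp\bigl(74\beta^2(qD)^4\eps\,q|S|\bigr)\le\exp(74\beta^2e^{-16\beta}\mu)\le e^{\mu/8},
\]
and so
\begin{equation}\label{eq:dead}
\Prob(qQ\ge\mu/4)\le e^{-\mu/8}.
\end{equation}

Outside the events in~\eqref{eq:mass} and~\eqref{eq:dead}, the dead vertices of $S$ have total weight at most $\mu/4$. The vertices of $S$ that were live on their turn then have total weight at least $\mu/2$. If none of them lies in $I$, then $\prod_{u\in S}(1+\xi_u)\ge e^{\mu/2}$. This product is nonnegative and has mean one, so it is that large with probability at most $e^{-\mu/2}$. Adding the three probabilities proves the lemma.
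\end{proof}

We now prove Theorem~\ref{thm:vol}. Put $k=C_0n^2\log n$ and $\Lambda(R)=\log(R/r)/\log(1/r)\ge1$, and call a set $K'$ \emph{large} if
\[
\vol(K'_r)>kV_r\Lambda(\max(2,\diam K')).
\]
Since $K_r$ is a union of open balls, $K$ has a finite large subset. We may assume that $K$ is a minimal such set, that $R=\max(2,\diam K)$ and that $0\in K$. No proper subset of $K$ is large. Moreover, $\Lambda(10)<5$, and a ball of radius $r$ has volume at most $V_r$. Removing one point therefore shows that
\begin{equation}\label{eq:local}
\vol(K'_r)\le6kV_r\qquad\text{whenever }K'\subset K\text{ and }\diam K'\le10.
\end{equation}

Consider the torus of period $R+10$ in each direction, and a cubic grid on it whose spacing $\eta$ is sufficiently small in terms of $n$ and $r$. In particular, we require $\gamma=\eta\sqrt n\le r/(4n)$. We count grid points by volume: a set $U\subset\E^n$ contains at most $\eta^{-n}\vol(U_\gamma)$ of them, while $U_\gamma$ contains at least $\eta^{-n}\vol(U)$.

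Let $G$ be the graph on the grid points of the torus in which distinct points are adjacent if their distance lies in $[1-2r,1+2r]$. For small $\eta$, its maximum degree is at most $D=2\eta^{-n}V_r$, and $D$ is as large as we please. Given an independent set $I$, color red the open balls of radius $r$ around the points of $I$, extend periodically to $\E^n$, and color the remaining points blue. If two red points were at distance one, the centers of their balls would be at distance strictly between $1-2r$ and $1+2r$, and so would be adjacent. Thus there is no red $\ell_2$.

Choose an $r/(8nR)$-net of the orthogonal group in the operator norm and an $r/(8n)$-net of the translations modulo the periods. Together, these give a family $\mathcal G$ of isometries with
\[
\log|\mathcal G|\le C_1n^2\log(nR/r),
\]
where $C_1$ is absolute. Up to a period, every isometry agrees on $K$ with some $g\in\mathcal G$ to within $r/(4n)$. Let $S_g$ be the set of vertices having a lift in $(gK)_{r'}$, where $r'=(1-1/(4n))r$. If $I$ meets every $S_g$, then there is no blue copy of $K$. The set $(gK)_r$ projects injectively to the torus, so Lemma~\ref{lem:shrink} gives
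\[
|S_g|\ge\eta^{-n}\Bigl(1-\frac1{2n}\Bigr)^n\vol(K_r)\ge\frac14kD\Lambda(R).
\]

Suppose first that $r\ge(C_0n)^{-100}$, so that $\log(nR/r)\le101\Lambda(R)\log(C_0n)$. By Lemma~\ref{lem:hardcore}, we can choose $I$ to miss each $S_g$ with probability at most $e^{-k\Lambda(R)/16}$. For $C_0$ sufficiently large, this is less than $1/|\mathcal G|$, and we are done.

Suppose now that $r<(C_0n)^{-100}$. Take $\beta=\log(1/r)/480\ge1$, so that $\eps=r^{1/12}$ in Lemma~\ref{lem:weights}. We claim that a vertex set $S$ is spread provided it has at most $3kD$ vertices within distance $3$ of any given vertex.

To see this, fix $u$, which we may take to be the origin. Only vertices $v$ with $|v|\le3$ have $c(u,v)>0$. By~\eqref{eq:shell}, the number with $|v|<r^{2/3}$ is at most $\eta^{-n}\omega_n(2r^{2/3})^n\le r^{1/3}D$, and each of these has $c(u,v)\le D$. If $|v|\ge r^{2/3}$, then every common neighbor $x$ satisfies
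\[
\bigl|2\langle x,v\rangle-|v|^2\bigr|=\bigl||x|^2-|x-v|^2\bigr|\le8r,
\]
and so lies in a fixed slab of width $8r^{1/3}$. A slab of width $w$ covers an $O(\sqrt{nw})$ proportion of any sphere of radius at least $1/2$. Counting by volume, we get $c(u,v)\le C_2\sqrt n\,r^{1/6}D$ with $C_2$ absolute. Altogether,
\[
\sum_{v\in S}c(u,v)\le\bigl(r^{1/3}+3C_2k\sqrt n\,r^{1/6}\bigr)D^2\le r^{1/12}D^2,
\]
because $r^{-1/12}>(C_0n)^8$. This proves the claim.

The claim clearly applies to neighborhoods. It also applies to each $S_g$. Indeed, since the period is $R+10$, the vertices of $S_g$ within distance $3$ of a given vertex lift to $(gK')_{r'}$ for some $K'\subset K$ of diameter at most $8$. By~\eqref{eq:local}, there are at most $6k\eta^{-n}V_r=3kD$ of them. Lemma~\ref{lem:weights} therefore gives a random $I$ that misses each $S_g$ with probability at most
\[
3\exp\Bigl(-\frac{\beta k\Lambda(R)}{32}\Bigr)=3\exp\Bigl(-\frac{k\log(R/r)}{15360}\Bigr).
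\]
Here $\log(nR/r)\le2\log(R/r)$, so this is again less than $1/|\mathcal G|$ for $C_0$ sufficiently large. Some choice of $I$ meets every $S_g$, which completes the proof.

\section{Proof of Theorem~\ref{thm:lower}}

Our set will consist of $m$ spherical codes whose centers lie along a rapidly growing geometric progression. The point is that a small rotation can move one code a long way while hardly disturbing the earlier ones. Widely separated scales are used to similar effect in work on measurable sets by Bourgain~\cite{Bou} and Bukh~\cite{Bukh}.

To exploit this, we must first replace an arbitrary red set by a continuous function. Let $\F$ be the field of real algebraic numbers. We use the following result of OpenAI~\cite[Section~2.1]{OAI}. The amenable averaging and weak integrals below are also modeled on that paper.

\begin{theorem}\label{thm:rigid}
Let $\nu$ be a Borel probability measure on the character group of the discrete group $\F^2$ which is invariant under all rotations with entries in $\F$. If the characters $z\mapsto e^{i\langle\xi,z\rangle}$, $\xi\in\mathbb R^2$, form a set of $\nu$-measure zero, then $\nu$ is Haar measure.
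\end{theorem}

Let $\varphi$ be a positive definite function on $\F^2$ that is invariant under these rotations. By Bochner's theorem, it is the Fourier transform of an invariant measure of mass $\varphi(0)$. By Theorem~\ref{thm:rigid}, the part of this measure off the continuous characters contributes nothing at $z\ne0$. The remaining part is a rotation-invariant measure on $\mathbb R^2$. Hence $\varphi(z)=\int J_0(t|z|)\,d\mu(t)$ for $z\ne0$, where $J_0$ is the Bessel function and $\mu$ is a positive measure of mass at most $\varphi(0)$.

Both $J_0(s)$ and $J_0'(s)$ are $O(s^{-1/2})$. For $1/2\le\lambda\le2$, we therefore have $|J_0(s)-J_0(\lambda s)|=O(\min(s^{-1/2},|1-\lambda|s^{1/2}))=O(|1-\lambda|^{1/2})$. It follows that
\begin{equation}\label{eq:holder}
|\varphi(z)-\varphi(z_1)|=O\bigl(\varphi(0)|1-\lambda|^{1/2}\bigr)\qquad\text{if }|z_1|=\lambda|z|>0\text{ and }\tfrac12\le\lambda\le2.
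\end{equation}
All implied constants in this section are absolute.

\begin{lemma}\label{lem:envelope}
Let $0<\eps\le2^{-n}$ be smaller than a suitable absolute constant. For every coloring of $\E^n$ with no red $\ell_2$, there is a random function $a:\E^n\to[0,1]$ with an isometry-invariant law such that:
\begin{enumerate}
\item[(i)] $a$ is $\eps^{-22}$-Lipschitz;
\item[(ii)] $\Ex\,a(x)a(y)\le\eps$ whenever $|x-y|=1$;
\item[(iii)] if $K\subset\F^n$ is finite and $\Ex\prod_{x\in K}(1-a(x))>2^n\eps|K|$, then the coloring has a blue copy of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write points of $\F^n$ as $x=(x',x'')$ with $x'\in\F^2$. The translations of $\F^n$ and the algebraic rotations of the first two coordinates generate a countable solvable group, which is therefore amenable. Hence the orbit closure in $\{0,1\}^{\F^n}$ of the indicator of the red set carries an invariant probability measure. Let $f$ be a random function with this law. On each finite set, $f$ agrees with an isometric image of the original coloring. In particular, $\kappa(x)=\Ex f(0)f(x)$ vanishes when $|x|=1$.

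Fix $x''$. The function $z\mapsto\kappa(z,0)$ is positive definite and rotation-invariant, and so is
\[
z\mapsto\Ex\bigl(f(0,0)+f(0,x'')\bigr)\bigl(f(z,0)+f(z,x'')\bigr)=2\kappa(z,0)+2\kappa(z,x'').
\]
Thus $z\mapsto\kappa(z,x'')$ satisfies~\eqref{eq:holder}, with $1$ in place of $\varphi(0)$. Put $\rho=\eps^{20}$. If $\bigl||x|-1\bigr|\le2\rho$ and $|x'|\ge\rho^{1/4}$, then $|(\lambda x',x'')|=1$ for some $\lambda\in\F$ with $|1-\lambda|\le5\rho^{1/2}$. Consequently,
\begin{equation}\label{eq:near}
\kappa(x)=O(\rho^{1/4})\qquad\text{if }\bigl||x|-1\bigr|\le2\rho\text{ and }|x'|\ge\rho^{1/4}.
\end{equation}

We now average $f$ over small balls. A translation-invariant mean on the abelian group $\F^n/\mathbb Z^n$ lifts to a translation-invariant, finitely additive measure $\sigma$ on the bounded subsets of $\F^n$. It assigns to half-open rational boxes, and hence to all Jordan measurable sets, their usual volume. For bounded $U$, let $f(U)$ be the square-integrable random variable defined by
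\[
\Ex[f(U)X]=\int_U\Ex[f(x)X]\,d\sigma(x)\qquad\text{for all }X\in L^2.
\]
The map $U\mapsto f(U)$ is additive, commutes with translations and satisfies $0\le f(U)\le\sigma(U)$ almost surely. For $x\in\F^n$, put $g(x)=f(B(x,\rho))/(\omega_n\rho^n)$, where $B(x,\rho)$ is the ball of radius $\rho$ about $x$. Comparing two balls shows that $|g(x)-g(y)|\le n|x-y|/\rho$ almost surely. As $\F^n$ is countable, $g$ almost surely extends to a Lipschitz function on $\E^n$, and its law is invariant under all translations. Finally, put
\[
b=\min(1,g/\eps)\qquad\text{and}\qquad a(x)=b(Ox),
\]
where $O$ is an independent, uniformly random orthogonal matrix. The law of $a$ is isometry-invariant, and (i) holds since $n/(\rho\eps)\le\eps^{-22}$.

For a unit vector $y\in\F^n$, the quantity $\Ex g(0)g(y)$ is an iterated average of values $\kappa(x)$ with $|x-y|\le2\rho$. By~\eqref{eq:near} and continuity, it is $O(\rho^{1/4})$ for every real unit vector $y$ with $|y'|>2\rho^{1/4}$. The other unit vectors make up an $O(\sqrt n\rho^{1/4})$ proportion of the sphere. The expectation in (ii) is therefore $O(\sqrt n\rho^{1/4}\eps^{-2})=O(\sqrt n\,\eps^3)$, which is at most $\eps$.

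For (iii), let $\pi=\Prob(f(x)=1,\ b(x)<1)$, which does not depend on $x\in\F^n$. Let $Y=f(B(0,\rho/2))/(\omega_n(\rho/2)^n)$. For $x\in B(0,\rho/2)\cap\F^n$, we have $Y\le2^ng(x)$, so $\pi\le\Ex[f(x)1_{Y\le2^n\eps}]$. Averaging over these $x$ gives
\[
\pi\le\Ex[Y1_{Y\le2^n\eps}]\le2^n\eps.
\]
Under the hypothesis of (iii), some fixed orthogonal matrix $O$ satisfies $\Ex\prod_{x\in OK}(1-b(x))>2^n\eps|K|$. By continuity, we may take $O$ to have entries in $\F$. Then $b<1$ throughout $OK$ with probability greater than $\pi|K|$. Hence $f$ vanishes on $OK$ with positive probability, and the original coloring has a blue copy of $K$.
\end{proof}

We now construct $K$. Write $A=A(n,\delta)$, and choose a set $X$ of $A$ points on the unit sphere with the largest possible minimum distance. By Tarski's transfer principle for real closed fields, we may take $X\subset\F^n$. Since $X\cup\{0\}$ is $\delta$-separated, comparing volumes gives $A+1\le(3/\delta)^n$. Let $\eps=(\delta/3)^{C_3nm}$ for a large absolute constant $C_3$, so that $m$, $2^n$ and $(A+1)^m$ are all at most $\eps^{-1/10}$. With $e_1,e_2$ the first two coordinate vectors, put
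\[
T=\lceil\eps^{-300}\rceil,\qquad z_j=T^je_1,\qquad K=\bigcup_{j=1}^m(z_j+X).
\]
Then $K$ is $\delta$-separated, has $mA$ points and has diameter at most $(3/\delta)^{O(nm^2)}$.

Fix a coloring with no red $\ell_2$, and take $a$ from Lemma~\ref{lem:envelope}. Let
\[
h_j=\prod_{x\in X}(1-a(z_j+x)),\qquad H_j=h_1\cdots h_j,\qquad H_0=1.
\]
We have two lower bounds on $h_j$, corresponding to the two ways in which a code can be blue: red may be rare nearby, or the center may be red. They are
\[
h_j\ge1-\sum_{x\in X}a(z_j+x)\qquad\text{and}\qquad h_j\ge a(z_j)-\sum_{x\in X}a(z_j)a(z_j+x).
\]
Adding $A$ times the second to the first gives
\begin{equation}\label{eq:step}
(A+1)h_j\ge1+\sum_{x\in X}\bigl(a(z_j)-a(z_j+x)\bigr)-A\sum_{x\in X}a(z_j)a(z_j+x).
\end{equation}

\begin{lemma}\label{lem:cancel}
For $1\le j\le m$ and $x\in X$, we have $\bigl|\Ex H_{j-1}(a(z_j)-a(z_j+x))\bigr|\le\eps$.
\end{lemma}

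\begin{proof}
Let $\Psi(y)=\Ex H_{j-1}a(y)$ and $s_0=\eps^{-100}$. For $0\le s\le s_0$, rotate about the origin through the angle $s/T^j$ in the plane of $e_1$ and $e_2$. This moves each point of the first $j-1$ codes by at most $2s_0/T$. It sends each $y\in\{z_j,z_j+x\}$ to within $2s_0^2/T$ of $y+se_2$. By invariance and (i),
\[
|\Psi(y)-\Psi(y+se_2)|\le mA\,\eps^{-22}\cdot2s_0^2/T\le\eps/4.
\]
Averaging over $s$, and using Cauchy--Schwarz and translation invariance, we obtain
\[
|\Psi(z_j)-\Psi(z_j+x)|\le\frac\eps2+(\Ex W_x^2)^{1/2},\qquad\text{where }W_x=\frac1{s_0}\int_0^{s_0}\bigl(a(se_2)-a(se_2+x)\bigr)\,ds.
\]
The function $\phi(t)=\Ex a(0)a(te_1)$ is $\eps^{-22}$-Lipschitz. By isometry invariance, $\Ex W_x^2$ is the mean of
\[
2\phi(|s-s'|)-2\phi(|(s-s')e_2+x|)
\]
over $s,s'\in[0,s_0]$. The same formula holds with $x$ replaced by its projection $x_2e_2$, and in that case the integral telescopes, giving $|W_{x_2e_2}|\le2/s_0$. Moreover,
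\[
0\le|te_2+x|-|t+x_2|\le\min(1,1/|t+x_2|),
\]
and the mean of the right-hand side with $t=s-s'$ is at most $3s_0^{-1/2}$. Hence $\Ex W_x^2\le4s_0^{-2}+6\eps^{-22}s_0^{-1/2}\le\eps^2/4$, as required.
\end{proof}

Multiply~\eqref{eq:step} by $H_{j-1}$ and take expectations. By Lemma~\ref{lem:cancel} and (ii), we get $\Ex H_j\ge\Ex H_{j-1}/(A+1)-A\eps$. Therefore,
\[
\Ex H_m\ge(A+1)^{-m}-2A\eps\ge\eps^{1/10}-2\eps^{9/10}>\eps^{7/10}\ge2^n\eps|K|.
\]
By (iii), the coloring has a blue copy of $K$. This proves Theorem~\ref{thm:lower}.

\section{Concluding remarks}

The main problem left open is to close the gap between $\sqrt L$ and $L$ in~\eqref{eq:both}, in particular when $L$ is large but fixed and $\delta\to0$. The square root has a simple source. All errors in the proof of Theorem~\ref{thm:lower} must be small compared with $(A+1)^{-m}$, so each of the $m$ codes uses a range of scales that is itself exponential in $m$.

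Some exponential factor in front of $A(n,\delta)$ is needed in Theorem~\ref{thm:main} when $\delta=1$. Indeed, $A(n,1)\le2^{(0.401+o(1))n}$ by the work of Kabatiansky and Levenshtein~\cite{KL}. On the other hand, Davies~\cite{Dav} has shown that the chromatic number of $\E^n$ is at least $(2+o(1))^n$. A ball of radius $3$ contains a $1$-separated set of at least $3^n$ points, so Szlam's argument gives $F(n,1,6)\ge(2+o(1))^n$. For small $\delta$, we do not know whether any loss in the dimension is necessary: is $F(n,\delta,2)=O(A(n,\delta))$, with an absolute implied constant, whenever $\delta$ is sufficiently small in terms of $n$?

\end{document}
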